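\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\HH{\mathbb{H}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\EE{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}

\title{On diameters and spectral rigidity without multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of eigenvalues of the Laplacian of a closed manifold,
with the multiplicities forgotten. We show that, given a lower bound on
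Ricci curvature, this set bounds the diameter. It follows that in each
dimension only finitely many closed hyperbolic manifolds have the same
set of eigenvalues. This answers, for hyperbolic manifolds and for
finite covers, the question of Leininger, McReynolds, Neumann and Reid
on infinite eigenvalue equivalent families. The same argument shows
that the hyperbolic surfaces of finite area with a given scattering
determinant have bounded area and have systole bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
One cannot hear the shape of a hyperbolic surface: Vign\'eras \cite{Vi}
and Sunada \cite{Su} constructed closed surfaces which are isospectral
but not isometric. One can, however, hear it up to a finite ambiguity.
This is a theorem of McKean \cite{McK}, which was made quantitative by
Buser \cite{Bu} and Parlier \cite{Pa}. The proofs begin by reading off
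two invariants from the spectrum:
\begin{itemize}
\item the area, and so the genus, from Weyl's law;
\item the length of the systole, from the trace formula.
\end{itemize}
Both steps use the multiplicities of the eigenvalues. The same is true
of the finiteness theorems in variable curvature, such as those of
Brooks, Perry and Petersen \cite{BPP}, where the diameter is controlled
by Cheng's eigenvalue estimate \cite{Ch}.

Leininger, McReynolds, Neumann and Reid \cite{LMNR} investigated what
happens when the multiplicities are forgotten. Write $\EE(M)$ for the
\textit{set} of eigenvalues of a closed manifold $M$, and call $M$ and
$M'$ \textit{eigenvalue equivalent} if $\EE(M)=\EE(M')$. They showed
that every closed hyperbolic manifold has eigenvalue equivalent pairs of
finite covers whose volumes have arbitrarily large ratio. So the first
step above fails completely, and for surfaces even the genus is lost.
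They then asked whether a family of pairwise eigenvalue equivalent
manifolds can be infinite. Some restriction on the geometry is needed
here, as lens spaces show (Remark \ref{lens}). The settings of
\cite{LMNR} are hyperbolic manifolds and the finite covers of a fixed
manifold, and these are the ones we treat.

A related finiteness theorem is that of Masai and McShane \cite{MM} on the
ortho spectrum of a surface with geodesic boundary, later extended by
Le Quellec \cite{LQ}. The ortho spectrum does not determine the systole.
Masai and McShane observed that it nevertheless bounds it. They express
the length of a closed geodesic through the lengths of two ortho
geodesics lying in a bounded window, and such a window contains only
finitely many values of the spectrum. They then conclude by compactness,
following Wolpert \cite{Wo}. What matters in this argument is that the
spectrum is a discrete set, and multiplicities play no part. We prove an
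analogous statement for the Laplacian: a manifold cannot degenerate without
crowding a fixed window with distinct values.

\subsection{Statement of results}
Our main result (Theorem \ref{mckean}) is that, for each $n\ge2$ and
each closed discrete set $E\subset\RR$, only finitely many closed
hyperbolic $n$-manifolds satisfy $\EE(M)\subset E$. No assumption is
made on the volume or the topology. The same holds for the finite covers
of any closed Riemannian manifold. So in both settings an eigenvalue
equivalent family is finite.

This rests on an inequality (Theorem \ref{window}) which is valid in
variable curvature. There is a constant $R=R(n)$ such that, if
$\Ric\ge-(n-1)k^2$ and $r\ge\max(k,4/\diam M)$, then
$$
\sharp\big(\EE(M)\cap(r^2,R^2r^2)\big)\ \ge\ \frac{r\,\diam M}{2\log R}.
$$
In particular Cheng's estimate $\lambda_j\le C(k^2+j^2/\diam^2M)$
remains true, with a larger constant, when each eigenvalue is counted
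only once (Corollary \ref{cheng}).

To prove the inequality we study a Poincar\'e series of the geodesic
arcs joining two distant balls. This series extends to a meromorphic
function whose poles are simple and lie at the eigenvalues, so it is
blind to multiplicity. Since all the arcs are long it decays quickly,
and since it has positive terms it is not too small at a given real
point. Jensen's formula shows that such a function has many poles.

In Section \ref{sec.cusps} we apply this to surfaces with cusps, where
the Poincar\'e series of the ortho geodesics between horocycles are the
entries of the scattering matrix. M\"uller \cite{Mu} proved McKean's
theorem for these surfaces using the scattering poles \textit{together
with} all the eigenvalues; see \cite{BJP} for infinite area. The
eigenvalues of cusp forms cannot be read from the scattering matrix, and
we show that they can be dispensed with (Theorem \ref{scattering}). The
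scattering determinant alone bounds the area and the systole. It
determines the surface up to finitely many choices if it has a pole at
$s=1$, which is always the case when there is one cusp, and the whole
scattering matrix does so in every case. Finally, in Section
\ref{sec.covers} we use cyclic covers to show that our inequality has
the right order of magnitude, and that the scattering poles alone would
not suffice.

\subsection{Questions, remarks, further work}
The discrete model for our inequality is the classical fact that a
connected graph of diameter $D$ has at least $D+1$ distinct eigenvalues
\cite{BH}; see also Koll\'ar and Sarnak \cite{KS} on sets containing the
spectra of large graphs. The proof for graphs uses the minimal
polynomial of the adjacency matrix, which has no counterpart for the
Laplacian. On manifolds, relations between distances and eigenvalues
counted with multiplicity were obtained in \cite{Ch,CGY}. Letrouit and
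Machado \cite{LM} bound the multiplicities of low eigenvalues of
negatively curved surfaces in terms of the genus. Our use of poles to
measure a distance has a precedent in Zworski's theorem \cite{Zw} that,
on the line, the density of resonances gives the length of the convex
hull of the support of a potential.

Two questions are left open. First, \cite{LMNR} also asks about infinite
families with the same set of \textit{lengths}, and we prove nothing
about this. Lakeland \cite{La} found such families among noncompact
arithmetic surfaces. Second, when a surface has several cusps and its
scattering determinant has no pole at $s=1$, we obtain from the
determinant only compactness, and not finiteness.

\section{Poincar\'e series}

Manifolds are connected and of dimension $n\ge2$, hyperbolic manifolds
have curvature $-1$, and hyperbolic surfaces are orientable. The
Laplacian $\Delta$ is taken to be nonnegative, and norms and inner
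products are those of $L^2$.

The functions that we study have the form
$$\zeta\mapsto\langle(\Delta+\zeta^2)^{-1}f,g\rangle,\qquad \re\zeta>0.$$
On a hyperbolic manifold these are averages of Poincar\'e series. For
example, in dimension three the kernel of $(\Delta+\zeta^2)^{-1}$ at
$(x,y)$ is
$$\sum_\alpha\frac{e^{-\sqrt{1+\zeta^2}\,\ell(\alpha)}}{4\pi\sinh\ell(\alpha)}
\qquad(\zeta>0),$$
where $\alpha$ runs over the geodesic arcs from $x$ to $y$. We need an
upper bound, which reflects the fact that every arc is long, and a lower
bound, which reflects the contribution of the shortest arc. Both follow
from standard results and hold in variable curvature.

\begin{lem}\label{upper}
Let $M$ be complete and suppose that the supports of $f,g\in L^2(M)$ are
at distance at least $d\ge0$. If $\re\zeta>0$ then
$$
|\langle(\Delta+\zeta^2)^{-1}f,g\rangle|\le
\frac{e^{-d\re\zeta}}{|\zeta|\re\zeta}\,\|f\|\,\|g\|.
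$$
\end{lem}

\begin{proof}
By the spectral theorem
$$\langle(\Delta+\zeta^2)^{-1}f,g\rangle=
\frac1\zeta\int_0^\infty e^{-\zeta t}
\langle\cos(t\sqrt\Delta)f,g\rangle\,dt.$$
The inner product under the integral is at most $\|f\|\|g\|$ in modulus.
It vanishes for $t<d$, since waves propagate at unit speed \cite{CGT}.
\end{proof}

For the lower bound we use the Harnack inequality of Li and Yau
\cite[Theorem 2.2]{LY} in the following form. If $M$ is closed,
$\Ric\ge-(n-1)$ and $u$ is a positive solution of the heat equation,
then for all $p,q\in M$ and $t>1$
\begin{equation}\label{eq.LY}
u(p,1)\le u(q,t)\,t^n\exp\left(\frac{\dist(p,q)^2}{2(t-1)}+C(t-1)\right),
\end{equation}
where $C$ depends only on $n$.

\begin{lem}\label{lower}
There is a constant $C_n$ with the following property. Let $M$ be a
closed $n$-manifold with $\Ric\ge-(n-1)$ and diameter $D\ge4$. Then there
are real functions $f,g$ of norm $1$, whose supports are at distance at
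least $D/2$, such that
$$\langle(\Delta+4)^{-1}f,g\rangle\ge e^{-C_nD}.$$
\end{lem}

\begin{proof}
All constants in this proof are positive and depend only on $n$. Choose
$x,y$ at distance $D$. Let $V_x$ and $V_y$ be the volumes of the unit
balls about them, labelled so that $V_x\le V_y$. Put
$$f=\max\big(0,\,1-\dist(x,\cdot)\big),\qquad g=\mathbf 1_{B(y,1)}.$$
The supports are at distance at least $D-2\ge D/2$, and
$\|f\|\|g\|\le V_y$.

We have $\|\nabla f\|^2\le V_x$, and by the Bishop--Gromov inequality
$\|f\|^2\ge\frac14\Vol B(x,\frac12)\ge cV_x$. Using the convexity of the
exponential and the spectral measure of $f$ one obtains
$$\langle e^{-\Delta}f,f\rangle\ge
\|f\|^2\exp\big(-\|\nabla f\|^2/\|f\|^2\big)\ge c'V_x.$$
Let $u(\cdot,t)=e^{-t\Delta}f$, which is positive for $t>0$. Since
$0\le f\le\mathbf 1_{B(x,1)}$, there is a point $p\in B(x,1)$ with
$u(p,1)\ge c'$.

Now let $q\in B(y,1)$ and $D\le t\le D+1$. Then $\dist(p,q)\le3D/2$ and
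$t-1\ge3D/4$, so Eq.~(\ref{eq.LY}) gives $u(q,t)\ge e^{-C'D}$. Hence
$$\langle(\Delta+4)^{-1}f,g\rangle
=\int_0^\infty e^{-4t}\langle u(\cdot,t),g\rangle\,dt
\ge e^{-4(D+1)}e^{-C'D}\,V_y .$$
The lemma follows on dividing $f$ and $g$ by their norms.
\end{proof}

\section{Poles in an annulus}

The next lemma converts the two estimates into a count of poles. We work
in an annulus rather than a disc so that no information about the small
eigenvalues is required. This will be essential in Section
\ref{sec.cusps}. We write $m_\rho(U)$ for the mean of a function $U$
over the circle $|\zeta|=\rho$.

\begin{lem}\label{jensen}
There is an absolute constant $H\ge1$ with the following property. Let
$R\ge4$ and $d\ge0$. Let $F$ be meromorphic on a neighbourhood of
$A=\{1\le|\zeta|\le R\}$, with $F(2)\ne0,\infty$, and suppose that $F$ has
at most $P$ poles in the interior of $A$, counted with multiplicity, all
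of them in $\{\re\zeta\le0\}$. Suppose also that
$$\log|F(\zeta)|\le U(\zeta)-d\,|\re\zeta|$$
almost everywhere on $\partial A$, where $U\ge0$ is integrable. Then
$$
\log|F(2)|\le H\big(m_1(U)+m_R(U)\big)-\frac{d\,R}{H\log R}+P\log R .
$$
\end{lem}

\begin{proof}
Let $G$ be the Green function of $A$ and $\omega_\zeta$ the harmonic
measure on $\partial A$ seen from $\zeta$. The Poisson--Jensen formula
remains valid when there are zeros or poles on the boundary. Discarding
the contribution of the zeros, it gives
\begin{equation}\label{eq.PJ}
\log|F(2)|\le\int_{\partial A}\log|F|\,d\omega_2+\sum_pG(2,p),
\end{equation}
where the sum is over the poles in the interior of $A$. The function $G$
is at most the Green function of the disc of radius $R$, and
$|2-p|\ge2$. So
$$G(2,p)\le\log\frac{|R^2-2\bar p|}{R\,|2-p|}\le\log R.$$

Let $\bar\omega$ be the mean of $\omega_\zeta$ over $|\zeta|=2$. It is a
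rotation invariant probability measure on $\partial A$. It gives mass
$\log2/\log R$ to the outer circle, because $\log|\zeta|/\log R$ is
harmonic. For a Borel set $S\subset\partial A$ the function
$\zeta\mapsto\omega_\zeta(S)$ is nonnegative and harmonic on the fixed
annulus $1<|\zeta|<4$. By Harnack's inequality there is therefore an
absolute constant $H_0\ge1$ such that
$H_0^{-1}\bar\omega\le\omega_2\le H_0\bar\omega$. Consequently
$$\int U\,d\omega_2\le H_0\big(m_1(U)+m_R(U)\big),\qquad
\int|\re\zeta|\,d\omega_2\ge\frac{\log2}{H_0\log R}\cdot\frac{2R}{\pi}.$$
Substituting in Eq.~(\ref{eq.PJ}) proves the lemma with
$H=\pi H_0/(2\log2)$.
\end{proof}

\section{Distinct eigenvalues and the diameter}

We can now show that a manifold of large diameter has many distinct
eigenvalues in a fixed window. This plays a role like that of the trigonometric
relations used in \cite{MM}.

\begin{thm}\label{window}
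For each $n\ge2$ there is $R=R(n)\ge4$ with the following property. Let
$M$ be a closed $n$-manifold of diameter $D$ with $\Ric\ge-(n-1)k^2$,
where $k\ge0$. Then for every $r\ge\max(k,4/D)$
$$\sharp\big(\EE(M)\cap(r^2,R^2r^2)\big)\ge\frac{rD}{2\log R}.$$
\end{thm}

\begin{proof}
Multiplying all distances by $r$ divides the eigenvalues and the
curvature by $r^2$. So we may assume that $r=1$, $\Ric\ge-(n-1)$ and
$D\ge4$. With $C_n$ and $H$ as in Lemmas \ref{lower} and \ref{jensen},
choose $R\ge4$ such that
\begin{equation}\label{eq.R}
\frac{R}{2H\log R}\ge C_n+H+1,
\end{equation}
and let $N=\sharp(\EE(M)\cap(1,R^2))$.

Take $f,g$ as in Lemma \ref{lower}, and let $\Pi_\mu$ be the orthogonal
projection onto the eigenspace of $\mu$. Put
$$F(\zeta)=\langle(\Delta+\zeta^2)^{-1}f,g\rangle
=\sum_{\mu\in\EE(M)}\frac{\langle\Pi_\mu f,g\rangle}{\mu+\zeta^2}.$$
The numerators are absolutely summable, so $F$ is an even meromorphic
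function on the plane. Its nonzero poles are among the points
$\pm i\sqrt\mu$, and they are simple \textit{whatever the rank of
$\Pi_\mu$}. Thus $F$ has at most $2N$ poles in $1<|\zeta|<R$, all on the
imaginary axis.

By Lemma \ref{upper} and the evenness of $F$, for $|\zeta|\ge1$ and
$\re\zeta\neq0$ we have
$$\log|F(\zeta)|\le U(\zeta)-\frac D2|\re\zeta|,\qquad
U(\zeta)=-\log|\cos(\arg\zeta)|.$$
The mean of $U$ over each circle is $\log2<1$. By Lemma \ref{lower},
$\log F(2)\ge-C_nD$. So Lemma \ref{jensen} gives
$$-C_nD\le2H-\frac{DR}{2H\log R}+2N\log R.$$
Since $2H\le HD$, Eq.~(\ref{eq.R}) now yields $D\le2N\log R$.
\end{proof}

\begin{cor}\label{cheng}
Let $M$ be as above and let $0=\mu_0<\mu_1<\mu_2<\cdots$ be its distinct
eigenvalues. Then for all $j\ge1$
$$\mu_j\le C\left(k^2+\frac{j^2}{D^2}\right),$$
where $C$ depends only on $n$.
\end{cor}

\begin{proof}
Apply the theorem with $r=\max(k,\,4/D,\,2j\log R/D)$ to obtain
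$\mu_j<R^2r^2$.
\end{proof}

\section{Rigidity without multiplicities: McKean's Theorem}

In this section we prove our main result.

\begin{thm}\label{mckean}
Let $E\subset\RR$ be closed and discrete and let $n\ge2$.
\begin{enumerate}
\item Up to isometry, there are only finitely many closed hyperbolic
$n$-manifolds $M$ with $\EE(M)\subset E$.
\item A closed Riemannian manifold has only finitely many finite covers
$M$ with $\EE(M)\subset E$.
\item The closed $n$-manifolds $M$ with sectional curvature in $[-1,0)$
and $\EE(M)\subset E$ belong to finitely many diffeomorphism types.
\end{enumerate}
\end{thm}

Taking $E=\EE(M_0)$ for a given manifold $M_0$ one obtains the
finiteness of eigenvalue equivalent families. We first bound the
diameter, which suffices for everything except the case of surfaces in
(1), and then treat surfaces separately.

\subsection{The diameter}\label{par.diameter}
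In each of the three cases we may assume that $\Ric\ge-(n-1)$; in case
(2) this is arranged by rescaling the base manifold and $E$. The number
$N=\sharp(E\cap(1,R^2))$ is finite. Theorem \ref{window} with $r=1$ gives
\begin{equation}\label{eq.diam}
\diam M\le D_0:=\max(4,\,2N\log R).
\end{equation}
By Bishop's inequality the volume of $M$ is at most that of a ball of
radius $D_0$ in $\HH^n$. In particular
\begin{equation}\label{eq.vol}
\Vol M\le e^{C(N+1)},
\end{equation}
where $C$ depends only on $n$.

\subsection{Covers and negative curvature}
In case (2), Eq.~(\ref{eq.vol}) bounds the degree of the cover. A
finitely generated group has finitely many subgroups of each index, so
(2) follows.

In case (3) the volume is also bounded from below by a positive constant
depending only on $n$, by the theorem of Heintze and Margulis (see
\cite{Gr}). Closed $n$-manifolds with bounded sectional curvature,
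diameter bounded above and volume bounded below belong to finitely many
diffeomorphism types \cite{Che,Pet}. This proves (3). Together with
Mostow rigidity it also proves (1) for $n\ge3$.

\subsection{Surfaces}
We use two results about closed hyperbolic surfaces, in which the
eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ are listed with
multiplicity.
\begin{itemize}
\item (McKean \cite{McK}.) An isospectral family contains finitely many
isometry classes.
\item (Buser and Courtois \cite{BC}.) Given $g\ge2$ and $\epsilon>0$
there is an integer $m$ such that two surfaces of genus $g$ and systole
at least $\epsilon$ are isospectral as soon as they have the same
$\lambda_1,\dots,\lambda_m$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mckean}(1) for $n=2$]
Let $M$ be a closed hyperbolic surface with $\EE(M)\subset E$. By
Eq.~(\ref{eq.vol}) there are finitely many possibilities for its genus
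$g$, and we fix one of them. If the systole has length $\ell$ then, by
the Collar Lemma \cite[Chapter 4]{Bu}, there is a point at distance
$\sinh^{-1}(1/\sinh(\ell/2))$ from it. This distance is at most $D_0$, so
$\ell\ge\epsilon$ for some $\epsilon>0$ depending only on $D_0$.

Let $m$ be the integer of Buser and Courtois for $g$ and $\epsilon$. The
area of $M$ is at least $4\pi$, so $\diam M\ge1$, and Corollary
\ref{cheng} gives $\lambda_m\le\mu_m\le C(1+m^2)$. Hence
$\lambda_1,\dots,\lambda_m$ all lie in the finite set
$E\cap[0,C(1+m^2)]$, and there are finitely many choices for this
$m$-tuple. Each choice determines the spectrum with its multiplicities.
By McKean's theorem each such spectrum belongs to finitely many surfaces.
\end{proof}

\begin{rmk}\label{lens}
Theorem \ref{mckean} fails in positive curvature. Let $\ZZ/2q\ZZ$ act on
$S^3\subset\mathbb C^2$ by scalars. Harmonic polynomials of bidegree
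$(a,b)$ are invariant exactly when $a\equiv b$ modulo $2q$. So for every
$q\ge1$ the quotient has eigenvalue set
$\{j(j+2)\mid j\ge0\text{ even}\}$. The diameters are bounded, as they
must be, but the volumes tend to zero.
\end{rmk}

\section{Surfaces with cusps}\label{sec.cusps}

By a \textit{cusped surface} we mean a complete noncompact hyperbolic
surface $X=\HH^2/\Gamma$ of finite area.

\subsection{Ortho geodesics and the scattering matrix}
Suppose that $X$ has $\kappa$ cusps. Let $\Gamma_i$ be the stabiliser of
a lift of the $i$th cusp. Choose $\sigma_i\in\mathrm{PSL}(2,\RR)$ so that
$\sigma_i^{-1}\Gamma_i\sigma_i$ is generated by $z\mapsto z+1$, and put
$y_i(z)=\operatorname{Im}\sigma_i^{-1}z$. The regions $\{y_i>1\}$ project
to disjoint embedded cusp neighbourhoods, bounded by horocycles of length
one, and we regard $y_i$ as a function on the $i$th of these. Let
$\mathcal A_{ij}$ be the set of oriented ortho geodesics from the $i$th
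horocycle to the $j$th. These correspond to the double cosets
$\Gamma_i\gamma\Gamma_j$, the trivial one being omitted when $i=j$. If
$\alpha\in\mathcal A_{ij}$ has length $\ell(\alpha)\geq 0$ then
$$c_\alpha:=e^{\ell(\alpha)/2}$$
is the modulus of the lower left entry of $\sigma_i^{-1}\gamma\sigma_j$.

We recall the following facts from \cite[Chapters 3 and 6]{Iw}. The
Eisenstein series
$$E_i(z,s)=\sum_{\gamma\in\Gamma_i\backslash\Gamma}y_i(\gamma z)^s$$
converges for $\re s>1$. It continues meromorphically to the plane, with
no poles on the line $\re s=\frac12$. Its zeroth Fourier coefficient in
the $j$th cusp is $\delta_{ij}y^s+\Phi_{ij}(s)y^{1-s}$, where for
$\re s>1$
\begin{equation}\label{eq.Phi}
\Phi_{ij}(s)=\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}
\sum_{\alpha\in\mathcal A_{ij}}c_\alpha^{-2s}.
\end{equation}
Each $\Phi_{ij}$ has a simple pole at $s=1$. Writing $\mathbf E$ for the
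column vector of the $E_i$, one has
\begin{equation}\label{eq.FE}
\mathbf E(z,s)=\Phi(s)\mathbf E(z,1-s),\qquad\Phi(s)\Phi(1-s)=I.
\end{equation}
We call $\Phi$ the \textit{scattering matrix} and $\varphi=\det\Phi$ the
\textit{scattering determinant}. By Eq.~(\ref{eq.Phi}) the matrix $\Phi$
carries the same information as the ortho spectrum of the horocycles,
sorted by endpoints. The determinant is a weaker invariant, because terms
can cancel when it is expanded.

\begin{thm}\label{scattering}
Let $\mathcal S$ be the set of isometry classes of cusped surfaces, of any
topological type, with a given scattering determinant $\varphi$.
\begin{enumerate}
\item On $\mathcal S$ the area is bounded above and the lengths of simple
closed geodesics are bounded away from zero.
\item Only finitely many surfaces in $\mathcal S$ have any given
scattering matrix.
\item If $\varphi$ has a pole at $s=1$, and in particular if there is one
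cusp, then $\mathcal S$ is finite.
\end{enumerate}
\end{thm}

Note first that $\varphi$ determines $\kappa$. Indeed
\begin{equation}\label{eq.L}
\varphi(s)=\left(\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\right)^\kappa L(s),
\end{equation}
where $L$ is a Dirichlet series with a discrete set of frequencies, which
is nonzero by Eq.~(\ref{eq.FE}). So as $s\to+\infty$ we have
$\varphi(s)\sim a\,s^{-\kappa/2}b^{-2s}$ for some $a\ne0$ and $b>0$. It
follows that $\varphi$ determines $\kappa$, and therefore $L$.

\subsection{Bounding the area and the systole}

\begin{proof}[Proof of Theorem \ref{scattering}(1)]
Let $X\in\mathcal S$. Let $z\in X$ be a point whose distance $D$ from the
union of the regions $\{y_i\ge1\}$ is maximal, and number the cusps so
that the first is nearest to $z$. We will bound $D$ in terms of
$\varphi$, and we may assume that $D\ge2$. Fix $R\ge4$ with
$R/(4H\log R)\ge4$. Below, $C$ denotes various constants depending only
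on $\kappa$.

Let $g$ be the indicator function of $B(z,1)$ divided by its norm. Write
$s=\frac12+w$ and put
$$F(w)=\langle E_1(\cdot,s),g\rangle .$$
We check the hypotheses of Lemma \ref{jensen} on the annulus
$1\le|w|\le R$.

Suppose first that $w$ lies in the annulus and $\re w>0$. Define $\zeta$
by $\zeta^2=s(s-1)=w^2-\frac14$ and $\re\zeta>0$. We can write
$w=(u+u^{-1})/4$ and $\zeta=(u-u^{-1})/4$ with $|u|>1$, and $|w|\ge1$
forces $|u|\ge3$. Hence
$$\re\zeta=\frac{|u|^2-1}{|u|^2+1}\,\re w\ge\tfrac12\re w,
\qquad|\zeta|\ge\tfrac12 .$$
Fix a smooth function $\chi$ with $\chi(y)=0$ for $y\le1$ and $\chi(y)=1$
for $y\ge2$. The function
$$f_i=-(\Delta+\zeta^2)\big(\chi(y_i)y_i^s\big)$$
is supported in $\{1\le y_i\le2\}$ and satisfies $\|f_i\|\le C$. Moreover
\begin{equation}\label{eq.res}
E_i(\cdot,s)=\chi(y_i)y_i^s+(\Delta+\zeta^2)^{-1}f_i .
\end{equation}
For $\re s>1$ this holds because $E_i-\chi(y_i)y_i^s$ is square
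integrable. It extends by analytic continuation to all $s\notin(\frac12,1]$
with $\re s>\frac12$, and shows that $E_i$ and $\Phi$ are holomorphic
there. The support of $g$ is at distance at least $D-1\ge D/2$ from the
cusp regions, so Lemma \ref{upper} gives
\begin{equation}\label{eq.right}
|\langle E_i(\cdot,s),g\rangle|\le\frac{C}{\re w}\,e^{-D\re w/4}.
\end{equation}
Lemma \ref{upper} with $d=0$ shows that the last term of
Eq.~(\ref{eq.res}) has norm at most $C/\re w$. Its zeroth Fourier
coefficient on $\{2\le y_j\le3\}$ is $\Phi_{ij}(s)y^{1-s}$, and so
\begin{equation}\label{eq.Phibound}
|\Phi_{ij}(s)|\le\frac{C}{\re w}.
\end{equation}

Now suppose that $\re w<0$. By Eq.~(\ref{eq.FE}) and Cramer's rule,
$$\mathbf E(\cdot,s)=\varphi(s)\,\adj\big(\Phi(1-s)\big)\,
\mathbf E(\cdot,1-s).$$
The last two factors are holomorphic, and are controlled by
Eq.~(\ref{eq.right}) and Eq.~(\ref{eq.Phibound}). We conclude that the
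poles of $F$ in the annulus lie in $\{\re w<0\}$ and are poles of
$\varphi(\frac12+w)$ of at least the same order. We also conclude that on
both sides of the imaginary axis
$$|F(w)|\le\frac{C\,(1+|\varphi(\frac12+w)|)}{|\re w|^\kappa}\,
e^{-D|\re w|/4}.$$
Let $U$ be the positive part of the logarithm of the fraction. It has only
logarithmic singularities, so it is integrable on both boundary circles,
and it does not depend on $X$.

It remains to bound $F(2)$ from below. Keeping only the term of the
Eisenstein series given by the shortest arc to the first horocycle, we
have $E_1(\cdot,\frac52)\ge e^{-5(D+1)/2}$ on $B(z,1)$. The ball
$B(z,D+2)$ contains the region $\{1\le y_1\le e\}$, whose area is
$1-1/e$. By the Bishop--Gromov inequality the area of $B(z,1)$ is
therefore at least $e^{-D}/C$. Hence $\log F(2)\ge-3D-C$.

Lemma \ref{jensen} with $d=D/4$ now gives
$$-3D-C\le C(\varphi)-4D,$$
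where $C(\varphi)$ depends only on $\varphi$. So $D$ is bounded on
$\mathcal S$.

The complement of the cusp regions is covered by $\kappa$ balls of radius
$D+1$, so the area is bounded. A simple closed geodesic of length $\ell$
has a collar of half width $\sinh^{-1}(1/\sinh(\ell/2))$ which is
disjoint from the cusp regions \cite[Theorem 4.4.6]{Bu}. This half width
is at most $D$, so $\ell$ is bounded away from zero.
\end{proof}

\subsection{From compactness to finiteness}
We finish as in \cite{MM,Wo}. Suppose that $X_1,X_2,\dots\in\mathcal S$
are pairwise non isometric. By part (1) and Mumford's criterion, in the
form given by Bers \cite{Be} for surfaces with cusps, we may pass to a
subsequence and choose markings so that $X_m\to X$ in a single
Teichm\"uller space. The markings identify the sets $\mathcal A_{ij}$ for
all these surfaces, and $c_\alpha(X_m)\to c_\alpha(X)$ for every $\alpha$.

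\begin{proof}[Proof of Theorem \ref{scattering}(2)]
If the $X_m$ have the same scattering matrix then, by
Eq.~(\ref{eq.Phi}), all the numbers $c_\alpha(X_m)$ lie in one closed
discrete set. So for each $\alpha$ the sequence $c_\alpha(X_m)$ is
eventually constant. The finitely many $c_\alpha$ belonging to the edges
of an ideal triangulation determine the surface \cite{Pen}. Thus $X_m$ is
eventually constant, a contradiction.
\end{proof}

For the last part we must allow for cancellation. We use a theorem of
Bishop and Steger \cite{BS}: if $\rho_1,\rho_2$ embed a group as lattices
in $\mathrm{PSL}(2,\RR)$ and are not conjugate in $\mathrm{PGL}(2,\RR)$,
then
\begin{equation}\label{eq.BS}
\sum_\gamma\|\rho_1(\gamma)\|^{-1}\|\rho_2(\gamma)\|^{-1}<\infty,
\end{equation}
where $\|\cdot\|$ is now the Euclidean norm of a matrix.

\begin{proof}[Proof of Theorem \ref{scattering}(3)]
Let $\rho_m$ be the holonomy of $X_m$. The fundamental group is free, so
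we can view $\rho_m$ as a tuple of matrices in $\mathrm{SL}(2,\RR)$. The
Zariski topology is Noetherian, so we may pass to a subsequence whose
Zariski closure is minimal. Then:
\begin{itemize}
\item[$(*)$] a polynomial which vanishes at infinitely many of the
$\rho_m$ vanishes at all of them.
\end{itemize}
Let $p_i$ generate $\Gamma_i$ and let $\alpha$ correspond to
$\Gamma_i\gamma\Gamma_j$. A direct calculation gives
$c_\alpha^4=\tr[p_i,\gamma p_j\gamma^{-1}]-2$, so $c_\alpha^4$ is a
polynomial function of the holonomy.

By a \textit{term} $\tau$ we mean a permutation $\pi$ of the cusps
together with arcs $\alpha_i\in\mathcal A_{i\pi(i)}$, one for each $i$.
Put $\sgn\tau=\sgn\pi$ and $b_\tau=\prod_ic_{\alpha_i}$. For every $m$ the
series in Eq.~(\ref{eq.L}) is
$$L(s)=\sum_\tau\sgn\tau\cdot b_\tau(X_m)^{-2s}.$$
Call two terms equivalent if the corresponding functions $b_\tau$ agree
at every $X_m$. Each equivalence class is finite.

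\medskip
CLAIM: if the signs in the class of $\tau$ do not sum to zero, then
$b_\tau(X_m)$ does not depend on $m$.
\medskip

To see this, note that the sequence $b_\tau(X_m)$ is bounded, by $T$ say.
The markings are realised by uniformly bi-Lipschitz maps $X\to X_m$ which
respect the cusp regions. So only finitely many terms $\tau'$ satisfy
$b_{\tau'}(X_m)\le T$ for some $m$. By $(*)$, for large $m$ none of these
has $b_{\tau'}(X_m)=b_\tau(X_m)$ unless it is equivalent to $\tau$. For
such $m$, then, $b_\tau(X_m)^{-2s}$ occurs in $L$ with a nonzero
coefficient. The frequencies of $L$ are discrete, so $b_\tau(X_m)$ takes
some value infinitely often. By $(*)$ it is constant, which proves the
claim.

Grouping the terms into classes and using the claim, we obtain for $s>1$
\begin{equation}\label{eq.mixed}
L(s)=\sum_\tau\sgn\tau\,\big(b_\tau(X_1)b_\tau(X_2)\big)^{-s}
=\det\Big(\sum_{\alpha\in\mathcal A_{ij}}
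\big(c_\alpha(X_1)c_\alpha(X_2)\big)^{-s}\Big)_{i,j}.
\end{equation}
We show that the entries of this matrix converge at $s=1$. For
$\alpha\in\mathcal A_{ij}$ choose $\gamma$ in its double coset so that, on
$X_1$, the matrix
$\sigma_i^{-1}\gamma\sigma_j=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
has $a/c$ and $-d/c$ in $[0,1]$. These two numbers are the coordinates of
parabolic fixed points. The homeomorphism of the circle conjugating
$\rho_1$ to $\rho_2$, read in the coordinates given by $\sigma_i$ or
$\sigma_j$, fixes $\infty$ and so maps $[0,1]$ to a bounded interval.
Hence $a/c$ and $d/c$ are bounded on $X_2$ as well, independently of
$\alpha$. Since $|c|\ge1$ and $ad-bc=1$, there is a constant $K$ such that
$$\|\rho_1(\gamma)\|\le K\,c_\alpha(X_1),\qquad
\|\rho_2(\gamma)\|\le K\,c_\alpha(X_2).$$
Distinct arcs in $\mathcal A_{ij}$ give distinct elements $\gamma$, and
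$X_1$ is not isometric to $X_2$. So convergence at $s=1$ follows from
Eq.~(\ref{eq.BS}). By Eq.~(\ref{eq.mixed}), $L(s)$ stays bounded as $s$
decreases to $1$, and $\varphi$ has no pole at $s=1$. This is a
contradiction.
\end{proof}

\section{Cyclic covers and the spectra}\label{sec.covers}

As in \cite{MM}, cyclic covers show how far the results can be pushed.
On a round sphere the eigenvalues are $j(j+n-1)$, so the bound in Theorem
\ref{window} cannot grow faster than linearly in $r$. Our first example
shows that it cannot grow faster than linearly in the diameter either,
even for hyperbolic manifolds.

\begin{prop}
Let $M$ be a closed hyperbolic manifold whose fundamental group surjects
onto $\ZZ$, and let $M_m$ be the associated cyclic cover of degree $m$.
For each $\Lambda>0$ there is a constant $C$ such that
$$\sharp\big(\EE(M_m)\cap[0,\Lambda]\big)\le C\diam M_m
\qquad\text{for all }m.$$
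\end{prop}

\begin{proof}
The surjection is induced by a $K$-Lipschitz map $M\to\RR/\ZZ$ for some
$K$. This lifts to a surjective $K$-Lipschitz map $M_m\to\RR/m\ZZ$, so
$\diam M_m\ge m/2K$. The heat kernel of $M$ is the sum of that of $M_m$
over a fibre, so $\tr e^{-\Delta_{M_m}}\le m\tr e^{-\Delta_M}$. Hence
$M_m$ has at most $me^\Lambda\tr e^{-\Delta_M}$ eigenvalues in
$[0,\Lambda]$.
\end{proof}

The second example shows that in Theorem \ref{scattering} the determinant
cannot be replaced by its poles. The calculation is well known; see
\cite{Ze} for other constructions of surfaces with the same scattering
data.

\begin{prop}
There are cusped surfaces of arbitrarily large area whose scattering
determinants have the same poles and zeros, with the same multiplicities.
\end{prop}

\begin{proof}
Let $X$ be the three punctured sphere and let $m$ be odd. Map the three
peripheral loops to $1,1,-2\in\ZZ/m\ZZ$, and let $X_m$ be the corresponding
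cover, which has area $2\pi m$. Each of these residues generates
$\ZZ/m\ZZ$, so each horocycle of length one is covered by a single
horocycle of length $m$. Every ortho geodesic of $X$ has exactly $m$
lifts. Moving to the horocycles of length one on $X_m$ adds $2\log m$ to
the length of each lift. So by Eq.~(\ref{eq.Phi})
$$\Phi_{X_m}(s)=m^{1-2s}\,\Phi_X(s).\qedhere$$
\end{proof}

\end{document}
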